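\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EltOf}{\textsc{EltOf}}
\newcommand{\SetOf}{\textsc{SetOf}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}

\title{An Explicit Hard Instance for Set Cover in Sub-linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk, Mahabadi, Rubinfeld, Vakilian and Yodpinyanee proved that an $\alpha$-approximation for a set cover instance with $m$ sets, $n$ elements and a small optimum $k$ takes $\tOmega(m(n/k)^{1/(2\alpha)})$ adjacency-list queries, even if only the size of the cover is wanted. We give a short, self-contained proof of this theorem. It covers the whole original range of parameters and yields the stronger bound $\Omega(m(n/k)^{3/(4\alpha)})$, with no logarithmic loss.

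The original proof modifies a random set system, for which six properties must first be established. We modify an explicit system built from the $\lfloor\alpha\rfloor$-subsets of a set of labels. No concentration inequality is needed, and the chance that a query detects the modification is a product of two fractions. The same instance also gives a short proof of the $mn/k$ lower bound for large $k$.
\end{abstract}

\section{Introduction}

An instance of Set Cover consists of a universe of $n$ elements and an indexed family of $m$ subsets of it. A \emph{cover} is a subfamily whose union is the universe, and $\OPT$ denotes the least size of a cover. Writing down the instance can take $\Theta(mn)$ space, so one would like to approximate the optimum after reading only a small part of it.

Indyk, Mahabadi, Rubinfeld, Vakilian and Yodpinyanee~\cite{IMRVY} studied how small that part can be. They gave sub-linear algorithms, and their main lower bound states that an $\alpha$-approximation requires $\tOmega(m(n/k)^{1/(2\alpha)})$ queries when the optimum $k$ is small. The hard instance in their proof comes from the probabilistic method, and much of the argument is spent controlling it. In this paper we show that an explicit instance suffices and is much easier to analyze.

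\mypar{Data access model.}
We work in the model of~\cite{IMRVY}. Each set has a list of its elements, and each element has a list of the sets containing it. The lists are in arbitrary order and are read through two oracles:
\begin{enumerate}
\item $\EltOf(S,j)$ gives entry $j$ in the list of the set $S$.
\item $\SetOf(e,j)$ gives entry $j$ in the list of the element $e$.
\end{enumerate}
Past the end of a list, the answer is $\bot$. We consider two tasks. In \emph{search}, the algorithm must name the sets of a cover of size at most $\alpha\cdot\OPT$. In \emph{estimation}, it must output a number in $[\OPT,\alpha\cdot\OPT]$. We keep the standing assumption $m\ge n$ of~\cite{IMRVY}.

\subsection{Overview of our results}

Our main contribution is a simple proof of the lower bound for small $k$, which is Theorem~3.1 of~\cite{IMRVY} together with its estimation version in their Appendix~B. The proof occupies Section~\ref{sec:small}, and its only probabilistic tool is the union bound. As a supplement, Section~\ref{sec:large} derives their lower bound for large $k$ from the same instance. Table~\ref{tab:results} compares the statements.

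\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Task & Constraints & Bound in \cite{IMRVY} & Bound here & Theorem\\
\hline\hline
both & $k\le\big(\frac{n}{16\alpha\log m}\big)^{1/(4\alpha+1)}$ & $\tOmega\big(m(\frac nk)^{1/(2\alpha)}\big)$ & $\Omega\big(m(\frac nk)^{3/(4\alpha)}\big)$ & \ref{thm:main}\\
\hline
both & $k=2$, $\alpha<3/2$ & $\Omega(mn/\log m)$ & $\Omega(mn)$ & \ref{thm:general}\\
\hline
search & $k=O(n/\log m)$, $\alpha\le1.01$ & $\tOmega(mn/k)$ & $\Omega(mn/k)$ & \ref{thm:large}\\
\hline
\end{tabular}
\caption{Query lower bounds for approximation factor $\alpha$ and optimum $k\ge2$. The constraints are those of~\cite{IMRVY}; each theorem in the last column holds in a wider range.}
\label{tab:results}
\end{table}

\subsection{Related work}

The closest work is~\cite{IMRVY}, which contains the only earlier proof of the theorem that we know. We retain its strategy: fix an instance with a large optimum, create a small cover by random swaps, and show that no single oracle answer is likely to change. Two other parts of that paper anticipate features of our construction. Its bound for large $k$ uses independent copies of a hard instance, and its bound for Cover Verification uses explicit sets whose role is to supply missing elements.

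Hiding one full set among nearly full sets, no few of which form a cover, is a known device in streaming lower bounds. Assadi~\cite{A17} uses it with random sets, building on~\cite{AKL} and on the covering property of Lund and Yannakakis~\cite{LY}. He proves a communication lower bound of $\tOmega(mn^{1/\alpha})$ for constant optimum, $m=\mathrm{poly}(n)$ and $\alpha=o(\log n/\log\log n)$. Two players can simulate the oracles cheaply, so this gives a query bound in that range too, by way of information complexity. More recently, Assadi and Sundaresan~\cite{AS26} obtained the trade-off between space, passes and approximation by a reduction from pointer chasing. We use none of these results. The explicit family that we put in place of random sets is a folklore example of an integrality gap for Set Cover.

Other sub-linear algorithms for Set Cover allow an additive error. They either assume bounded degrees~\cite{NO,YYI} or estimate $n-\OPT$ from membership queries~\cite{CKT,MRTV}.

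\subsection{Overview of the Lower Bounds}

\mypar{Small optimal value $k$.}
The proof in~\cite{IMRVY} turns $k$ arbitrary sets of a random \emph{median instance} into a cover. It must therefore control the unions and intersections of all $k$-tuples and $(k+1)$-tuples of sets, as well as the supply of swap partners for every pair of elements. Two observations remove this work.

First, we can afford to split the instance into $k$ blocks and complete \emph{one} set in each. Splitting costs a factor of $k$ in the bound. However, $k\le(n/k)^{1/(4\alpha)}$ in the range of the theorem, so this cost is absorbed by the gap between the exponent $1/\lfloor\alpha\rfloor$ that a block provides and the exponent $1/(2\alpha)$ that we need. Within a block we only need nearly full sets, no $\lfloor\alpha\rfloor$ of which cover it, and these can be written down.

Second, swap partners can be built into the instance. Every set comes in two versions: a \emph{receiver}, which also contains a large pool of dummy elements, and a \emph{donor}, which contains none of them. A receiver can then trade any dummy for a missing element, with any donor that has that element.

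\mypar{Large optimal value $k$.}
An algorithm that outputs a good cover must locate the completed set in many blocks. The blocks are modified independently, so it has to pay for each of them. This recovers the factor of $k$.

\section{Preliminaries for the Lower Bounds}

We call the entries of the lists \emph{cells}. Each incidence $e\in S$ is recorded in two cells, one in the list of $S$ and one in the list of $e$.

\begin{definition}[Swap, from~\cite{IMRVY}]
Let $d\in A\setminus B$ and $e\in B\setminus A$. To \emph{swap} $d$ and $e$ between $A$ and $B$, overwrite $d$ by $e$ in the list of $A$, $e$ by $d$ in the list of $B$, $A$ by $B$ in the list of $d$, and $B$ by $A$ in the list of $e$. We say that $A$ \emph{gives up} $d$ and $B$ \emph{gives up} $e$.
\end{definition}

A swap preserves the lengths of all lists, and hence all answers $\bot$. It changes a cell recording $e\in S$ only if $S$ gives up $e$.

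\begin{lemma}\label{lem:union}
Let $I$ be a fixed instance and $I'$ a random one. Suppose that each fixed query has different answers on $I$ and $I'$ with probability at most $\eta$. Then a deterministic algorithm making at most $T$ queries runs identically on $I$ and $I'$, except with probability at most $T\eta$.
\end{lemma}

\begin{proof}
The queries made on $I$ form a fixed sequence. If $I'$ answers all of them as $I$ does, the two runs coincide. Apply the union bound to this sequence.
\end{proof}

\section{Lower Bounds for the Set Cover Problem}

Throughout, $m\ge n$ and $k\ge2$ are integers, $\alpha\ge1$, and
\[
r=\lfloor\alpha\rfloor,\qquad x=(n/k)^{1/r}.
\]
Algorithms are randomized and succeed with probability at least $2/3$ on every input. The bounds below apply to their worst-case number of queries on instances with $m$ sets, $n$ elements and optimum exactly $k$. The first statement is the main lower bound of~\cite{IMRVY}, with a better exponent.

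\begin{theorem}\label{thm:main}
Let $1<\alpha\le\log n$ and $2\le k\le\big(\frac{n}{16\alpha\log m}\big)^{1/(4\alpha+1)}$. Then search and estimation with factor $\alpha$ each require at least $\frac1{432}\,m(n/k)^{3/(4\alpha)}$ queries. In particular, they require $\Omega(m(n/k)^{1/(2\alpha)})$ queries.
\end{theorem}

We obtain it from the following bound.

\begin{theorem}\label{thm:general}
If $x\ge12$, then search and estimation with factor $\alpha$ each require at least $mx/(432k)$ queries.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $k^{4\alpha+1}\le n$, so $x\ge(n/k)^{1/\alpha}\ge k^4\ge16$. Thus Theorem~\ref{thm:general} applies, and $x/k\ge x^{3/4}\ge(n/k)^{3/(4\alpha)}$.
\end{proof}

For search, the division by $k$ can be avoided.

\begin{theorem}\label{thm:large}
Let $\gamma=(r+1-\alpha)/r\in(0,1]$. If $x\ge108/\gamma$, then search with factor $\alpha$ requires at least $\gamma^2mx/1152$ queries. In particular, it requires $\Omega(mn/k)$ queries when $\alpha\le1.01$ and $2\le k\le n/110$.
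\end{theorem}

\subsection{The Lower Bound for Small Optimal Value $k$}\label{sec:small}

\subsubsection{Construction of the Base Instance $I^*$}

Let
\[
s=\lfloor x/6\rfloor\ge2,\qquad q=rs,\qquad N=\binom qr .
\]
Then $q\le N\le(3s)^r\le(x/2)^r\le n/(2k)\le m/(2k)$. Let $M$ be the largest multiple of $q$ not exceeding $m/(2k)$. Thus $M\ge q$ and $M\ge m/(4k)$. We call the members of $[q]=\{1,\dots,q\}$ \emph{labels}.

\mypar{Elements.}
Each \emph{block} $b\in[k]$ has the $N$ elements
\[
E_b=\{(b,R): R\subseteq[q],\ |R|=r\}.
\]
The remaining $n-kN\ge kN$ elements are \emph{dummies}. Partition the set $D$ of dummies into parts $D_1,\dots,D_k$, each of size at least $N$.

\mypar{Sets.}
For each block $b$ and label $a$, let
\[
P_{b,a}=\{(b,R)\in E_b: a\notin R\}.
\]
Take $M/q$ copies of $P_{b,a}$, called \emph{donors}, and $M/q$ copies of $P_{b,a}\cup D$, called \emph{receivers}. These sets belong to block $b$ and have label $a$. Each block thus has $M$ donors and $M$ receivers. Add empty sets to bring the total to $m$, and fix any order for the lists. This defines $I^*$. (Repeated sets are only a convenience; see Appendix~\ref{app:distinct}.)

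Since $r/q=1/s$, the instance is regular in the following sense:
\begin{quote}
$(*)$\quad Each set of block $b$ misses exactly a $1/s$ fraction of $E_b$. Each element of $E_b$ is missed by exactly a $1/s$ fraction of the donors of block $b$, and likewise for the receivers.
\end{quote}

\subsubsection{Distribution of the Modified Instance $I'$}

We obtain $I'$ from $I^*$ by doing the following independently for each block $b$.
\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\begin{enumerate}
\item Pick a uniformly random receiver $A_b$ of block $b$.
\item Pick a uniformly random injection $\pi_b:E_b\to D_b$.
\item For each $e\in E_b\setminus A_b$, pick a uniformly random donor containing $e$, and swap $\pi_b(e)$ and $e$ between $A_b$ and that donor.
\end{enumerate}
\end{minipage}}
\end{center}
Each swap is legal in $I^*$, because receivers contain all dummies and donors contain none. No element takes part in two swaps, so the swaps do not interfere. Sets keep their names, blocks and labels in $I'$.

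\begin{lemma}\label{lem:gap}
The following hold for every outcome of the random choices.
\begin{enumerate}
\item[(a)] $\OPT(I^*)\ge(r+1)k>\alpha k$.
\item[(b)] A cover of $I'$ that has at most $r$ sets from block $b$ includes $A_b$.
\item[(c)] $\OPT(I')=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both instances, only sets of block $b$ meet $E_b$. Given at most $r$ sets of block $b$, choose an $r$-subset $R\subseteq[q]$ containing their labels. In $I^*$ they all miss $(b,R)$, which proves~(a). The only set that gains elements of $E_b$ is $A_b$, which proves~(b).

In $I'$ we have $A_b\supseteq E_b\cup(D\setminus D_b)$. Since $k\ge2$, the sets $A_1,\dots,A_k$ form a cover. Every cover needs a set from each block, which proves~(c).
\end{proof}

\subsubsection{The Probability that an Answer Changes}

\begin{lemma}\label{lem:cell}
Each fixed query has different answers on $I^*$ and $I'$ with probability at most
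\[
\eta:=\frac1{(s-1)M}\le\frac{72k}{mx}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the probability that a given set $S$, say of block $b$, gives up a given element $e\in S$. We use $(*)$ in both cases.

If $S$ is a receiver, it must be chosen as $A_b$, and $e$ must be among the $N/s$ uniformly random elements of $D_b$ that it then gives up. This has probability at most
\[
\frac1M\cdot\frac{N/s}{|D_b|}\le\frac1{sM}.
\]
If $S$ is a donor, $A_b$ must miss $e$, and $S$ must be the one chosen among the $(1-1/s)M$ donors containing $e$. This has probability
\[
\frac1s\cdot\frac1{(1-1/s)M}=\frac1{(s-1)M}.
\]
Finally, $s-1\ge(s+1)/3>x/18$ and $M\ge m/(4k)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:general}}

Suppose that an algorithm makes at most $T$ queries on instances with optimum $k$. On any input, stop it without output if it attempts more than $T$ queries. By Lemma~\ref{lem:gap}(c), this does not affect its behavior on $I'$. For every setting of its coins, Lemmas~\ref{lem:union} and~\ref{lem:cell} show that its runs on $I^*$ and $I'$ differ with probability at most $T\eta$.

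\mypar{Estimation.}
By Lemma~\ref{lem:gap}, the algorithm outputs a number at most $\alpha k$ with probability at least $2/3$ on $I'$, and with probability at most $1/3$ on $I^*$. Hence $T\eta\ge1/3$.

\mypar{Search.}
Fix the coins. For the two runs to coincide and succeed on $I'$, the run on $I^*$ must output a family $\mathcal C$ of at most $\alpha k<(r+1)k$ sets. Fix a block $b$ with at most $r$ sets in $\mathcal C$. Neither $\mathcal C$ nor $b$ depends on $I'$. By Lemma~\ref{lem:gap}(b), $\mathcal C$ covers $I'$ only if $A_b\in\mathcal C$, which has probability at most $r/M\le1/s\le1/2$. Averaging over the coins gives $2/3\le T\eta+1/2$.

\smallskip
In both cases $T\ge1/(6\eta)\ge mx/(432k)$. This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.\qed

\subsection{The Lower Bound for Large Optimal Value $k$}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
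Use the same instances, and cut the algorithm off after $T$ queries as before. A query \emph{belongs to block $b$} if, in $I^*$, its cell records an incidence $e\in S$ with $S$ in block $b$. The swaps of block $b$ affect only such queries. Let $\tau=\gamma/(4\eta)$. In the run on $I'$, call block $b$
\begin{itemize}
\item \emph{heavy} if more than $\tau$ of the queries belong to it;
\item \emph{solved} if the output has at most $r$ sets from block $b$, and $A_b$ is one of them.
\end{itemize}
By Lemma~\ref{lem:gap}(b), a cover with $c$ solved blocks has at least $(r+1)k-rc$ sets. Success therefore requires $c\ge\gamma k$, and the expected number of solved blocks is at least $2\gamma k/3$.

We claim that each block $b$ is solved but not heavy with probability at most $\tau\eta+1/s$. Fix the coins and the random choices of all other blocks. Let $J$ be the instance in which only the swaps of those blocks are made. In the run on $J$, consider the first $\lfloor\tau\rfloor$ queries belonging to block $b$, or all of them if there are fewer. By Lemma~\ref{lem:cell} and the independence of the blocks, the swaps of block $b$ change one of their answers with probability at most $\tau\eta$. If they change none, then either $b$ is heavy or the runs on $J$ and $I'$ coincide. The output on $J$ does not depend on $A_b$, so it solves block $b$ with probability at most $r/M\le1/s$. This proves the claim.

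At most $T/\tau$ blocks are heavy, and $1/s\le18/x\le\gamma/6$. Therefore
\[
\frac{2\gamma k}3\le\frac T\tau+k\Big(\frac\gamma4+\frac\gamma6\Big),
\]
which gives $T\ge\gamma k\tau/4=\gamma^2k/(16\eta)\ge\gamma^2mx/1152$. For the last assertion of the theorem, $\alpha\le1.01$ gives $r=1$, $x=n/k$ and $\gamma\ge0.99$.
\end{proof}

\appendix
\section{Instances with Distinct Sets}\label{app:distinct}

Theorem~\ref{thm:main} remains true, with its constant halved, if the input sets must be distinct. Let $z=\lfloor\log_2m\rfloor+1$, and reserve two disjoint groups $Z_1,Z_2$ of $z$ elements each. The hypothesis of the theorem gives $n\ge512\log m$, so the number of other elements satisfies $n'=n-2z\ge n/2\ge k^{4\alpha+1}$. Build the base instance on these $n'$ elements.

To each set of block $1$, add all of $Z_2$ and a proper subset of $Z_1$, using a different subset for each set. To each of the other sets, add all of $Z_1$ and a proper subset of $Z_2$, again all different. This is possible because $2^z-1\ge m$. The new elements are never swapped, so the sets are distinct in both $I^*$ and $I'$, and Lemma~\ref{lem:cell} holds with $n'$ in place of $n$. Since $A_1\cup A_2\supseteq Z_1\cup Z_2$, Lemma~\ref{lem:gap} also holds. The rest of the proof is unchanged.

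\end{document}
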